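\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathcal]{euscript}
\usepackage{fullpage}

\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Ext}{\mathsf{Ext}}
\DeclareMathOperator{\Ann}{\mathsf{Ann}}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Supp}{\mathsf{Supp}}
\DeclareMathOperator{\supp}{\mathsf{supp}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dfg}{\mathsf{D}^b(\mathsf{mod}(R))}
\newcommand{\real}{\mathsf{real}}
\newcommand{\Z}{\mathsf{V}}
\newcommand{\Lotimes}{\otimes_R^{\mathbb L}}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Tbb}{\mathbb T}
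\newcommand{\Zbb}{\mathbb Z}
\newcommand{\Qbb}{\mathbb Q}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{uthm}{Theorem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Annihilators in hearts:\\ a short proof of a theorem of Pavon and Vit\'oria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pavon and Vit\'oria proved that, over a commutative noetherian ring $R$, support determines the
hereditary torsion pairs in the heart of a nondegenerate compactly generated $t$-structure, and that
intermediate restrictable $t$-structures induce derived equivalences. We give a short proof of their
theorem by considering annihilators of objects of the heart. The derived equivalence comes from a
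single computation of cohomology, with no iterated tilting. The same computation characterises the
intermediate compactly generated $t$-structures which induce a derived equivalence.
\end{abstract}

\maketitle

\section{Introduction}

A $t$-structure in the derived category of a ring singles out an abelian category, its heart
(\cite{BBD}), about which one can ask two basic questions: \textit{what are its hereditary torsion
pairs}, and \textit{is it derived equivalent to the ring}? For a commutative noetherian ring $R$, one
expects answers in terms of prime ideals. Indeed, subsets of $\Spec(R)$ parametrise the hereditary
torsion pairs of $\Mod(R)$ (\cite{G}) and the localising subcategories of $\D(R)$ (\cite{N1}), while
filtrations of $\Spec(R)$ parametrise the compactly generated $t$-structures (\cite{AJS}). Pavon and
Vit\'oria gave such answers in the main theorem of \cite{PaV}. The purpose of this paper is to prove
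that theorem more simply.

\begin{uthm}[Pavon--Vit\'oria]
Let $\Hcal$ be the heart of a nondegenerate compactly generated $t$-structure $\Tbb$ in $\D(R)$, for
$R$ commutative noetherian.
\begin{enumerate}
\item \textup{(Theorem \ref{thm:support})} A hereditary torsion class $\Tcal$ of $\Hcal$ consists of
the objects whose support is contained in $\supp(\Tcal)$. Every specialisation-closed subset of
$\Spec(R)$ occurs as the support of such a class.
\item Suppose that $\Tbb$ is intermediate and restricts to $\Dfg$. Then
\begin{enumerate}
\item \textup{(Theorem \ref{thm:restrictable})} the realisation functor $\D(\Hcal)\to\D(R)$ is an
equivalence, and it restricts to an equivalence of bounded derived categories;
\item \textup{(Theorem \ref{thm:finite-type})} support is a bijection from the hereditary torsion
pairs of finite type in $\Hcal$ to the specialisation-closed subsets of $\Spec(R)$.
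\end{enumerate}
Both assertions apply to the HRS-tilt at any hereditary torsion pair of $\Mod(R)$
\textup{(Corollary \ref{cor:HRS})}.
\end{enumerate}
\end{uthm}

In \cite{PaV}, the second sentence of (1) is stated for intermediate $t$-structures only. Most of the
work there goes into (2)(a). The $t$-structure is reached from the standard one by a chain of
HRS-tilts (\cite{HRS}), and each stage is shown to be restrictable with a locally coherent heart
(\cite{AJS,MZ,S}). Each tilt is then shown to be a derived equivalence, using a refinement of the
criterion of Chen, Han and Zhou (\cite{CHZ}). The later account \cite{Vit} follows the same induction,
in the language of mutation. Assertion (1) is deduced in \cite{PaV} from Neeman's classification of
localising subcategories, and the proof of (2)(b) uses (2)(a), the classification of smashing
subcategories and local coherence.

We need none of these tools. Here is the argument for (2)(a). The aisle of $\Tbb$ consists of the
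complexes whose $i$-th cohomology is supported in a set $\varphi(i)$, for every $i$. By Brown
representability, an injective object $E$ of $\Hcal$ yields a complex $C$ representing
$\Hom_\Hcal(H^0_\Tbb(-),E)$, and by general tilting theory it suffices to show that $C$ lies in the
aisle. Evaluating at shifts of $R$ gives
\[H^i(C)\cong\Hom_\Hcal(B_i,E),\qquad\text{where }B_i:=H^0_\Tbb(R[-i]).\]
The object $B_i$ always vanishes at the primes outside $\varphi(i)$. If $\Tbb$ is restrictable, then
$B_i$ has finitely generated cohomology, so it is killed by an ideal whose zero locus lies in
$\varphi(i)$. That ideal also kills $H^i(C)$, and we are done. The argument is reversible, and gives
the following.

\begin{uthm}[Theorem \ref{thm:criterion}]
An intermediate compactly generated $t$-structure in $\D(R)$ induces a derived equivalence if and only
if, for every $i$, all primes containing $\Ann(B_i)$ belong to $\varphi(i)$.
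\end{uthm}

For (1) and (2)(b), we carry the classical argument with associated primes, which underlies Gabriel's
classification, from $\Mod(R)$ to $\Hcal$. Neither assertion depends on (2)(a).

Several ingredients are borrowed. Lifting the injectives of a heart by Brown representability is a
standard construction (see \cite{AMV,RV}). The link between cotilting objects and derived equivalences
is due to Psaroudakis and Vit\'oria (\cite{PsV}) and, for unbounded categories, to Virili (\cite{Vir}).
It is used in \cite{PaV} too. The cotilting property has been established for particular families of
$t$-structures in \cite{HNS,HHZ}, and the indecomposable injectives of intermediate hearts are matched
with primes in \cite{HPV}. From \cite{PaV}, which builds on \cite{HN}, we take three ideas: placing
shifted residue fields in the heart, localising exactly in the heart, and exploiting that $\Hom$
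out of a finite object commutes with localisation. We prove what we need of these, and invoke no result
of \cite{PaV}. Their auxiliary criterion for HRS-tilts of arbitrary Grothendieck categories plays no
role here and is not reproved.

\medskip
\noindent\textbf{Structure of the paper.} Section 2 states the general results that we quote. Section 3
recalls the description of compactly generated aisles and studies localisation. Section 4 proves (1)
and (2)(b). Section 5 proves (2)(a), and can be read directly after Lemma \ref{lem:localisation}(2).

\medskip
\noindent\textbf{Notation and conventions.} Throughout, $R$ is a commutative noetherian ring and
subcategories are full and closed under isomorphisms. We write $\Dfg$ for the subcategory of $\D(R)$ of
complexes with bounded, finitely generated cohomology, $H^i$ for the usual cohomology, and
$\D^{\leq n}$ for the complexes with $H^i=0$ for $i>n$. An unadorned $\Hom$ is taken in $\D(R)$, and
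$\Scal^\perp$ is the class of objects $X$ with $\Hom(\Scal,X)=0$. An element $r$ of $R$ acts on a
complex $X$ by $r\cdot 1_X$, and these maps commute with all morphisms. The \textbf{annihilator}
$\Ann(X)$ is the ideal of those $r$ for which $r\cdot 1_X=0$ in $\D(R)$. The set of primes containing an
ideal $I$ is denoted by $\Z(I)$, and the residue field at a prime $\pp$ by $k(\pp)$.

\section{Preliminaries: torsion pairs and hearts}

\subsection{Torsion pairs}
In a Grothendieck category, a \textbf{hereditary torsion class} is a subcategory $\Tcal$ closed under
subobjects, quotients, extensions and coproducts. It determines the \textbf{hereditary torsion pair}
$(\Tcal,\Fcal)$, where $\Fcal$ consists of the objects with no nonzero subobject in $\Tcal$. Each object
$X$ has a largest subobject $t(X)$ in $\Tcal$, and $X/t(X)$ lies in $\Fcal$. We call $\Tcal$, or the
pair, \textbf{of finite type} when $\Fcal$ is closed under direct limits.

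\subsection{$t$-structures}
We write a $t$-structure in $\D(R)$ as $\Tbb=(\Ucal,\Vcal)$, where the aisle $\Ucal$ satisfies
$\Ucal[1]\subseteq\Ucal$ and $\Vcal=\Ucal^\perp$. Its heart is $\Hcal=\Ucal\cap\Vcal[1]$. The
cohomological functor $H^0_\Tbb\colon\D(R)\to\Hcal$ is $R$-linear and vanishes on $\Ucal[1]$ and on
$\Vcal$. We put $H^n_\Tbb(X):=H^0_\Tbb(X[n])$. The $t$-structure is called
\begin{itemize}
\item \textbf{nondegenerate} if $\bigcap_n\Ucal[n]=0=\bigcap_n\Vcal[n]$;
\item \textbf{intermediate} if $\D^{\leq a}\subseteq\Ucal\subseteq\D^{\leq b}$ for some integers $a,b$;
\item \textbf{compactly generated} if $\Vcal=\Scal^\perp$ for a set $\Scal$ of compact objects;
\item \textbf{restrictable} if its truncation functors preserve $\Dfg$.
\end{itemize}
If $\Tbb$ is nondegenerate, then $X$ lies in $\Ucal$ (respectively, in $\Vcal$) exactly when
$H^n_\Tbb(X)=0$ for $n>0$ (respectively, for $n\leq0$). If $\Tbb$ is intermediate, then it is
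nondegenerate and $\Hcal$ generates $\D^b(R)$ as a triangulated subcategory. If $\Tbb$ is compactly
generated, then $\Ucal$ and $\Vcal$ are closed under coproducts, so $H^0_\Tbb$ preserves coproducts. We
quote two general theorems.

\begin{thm}\label{thm:general}\
\begin{enumerate}
\item \cite[\S4]{AMV} The heart of a nondegenerate compactly generated $t$-structure in $\D(R)$ is a
Grothendieck category.
\item \cite[Theorem 3.1]{N2} A contravariant cohomological functor from $\D(R)$ to abelian groups is
representable if it turns coproducts into products.
\end{enumerate}
\end{thm}

\subsection{Derived equivalences}
Let $\Tbb$ be intermediate and compactly generated. The inclusion of $\Hcal$ extends to a
\textbf{realisation functor} $\real_\Tbb\colon\D(\Hcal)\to\D(R)$, which restricts to
$\real^b_\Tbb\colon\D^b(\Hcal)\to\D^b(R)$ (\cite{BBD,Vir}). As in \cite{PaV}, we say that $\Tbb$
\textbf{induces a derived equivalence} if $\real_\Tbb$ is an equivalence. The following result is valid
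over any ring.

\begin{thm}[{\cite[Corollary 5.2]{PsV}, \cite[Theorem D]{Vir}}]\label{thm:cotilting}
Suppose that the intermediate $t$-structure $\Tbb$ is \textbf{cotilting}, meaning that there is a
complex $C$, all of whose powers $C^J$ in $\D(R)$ lie in $\Hcal$, such that
\[\Ucal=\{X\colon\Hom(X,C[n])=0\ \forall n<0\}\quad\text{and}\quad
\Vcal=\{X\colon\Hom(X,C[n])=0\ \forall n\geq0\}.\]
Then $\real_\Tbb$ and $\real^b_\Tbb$ are equivalences.
\end{thm}

\section{Preliminaries: supports and localisation}

\subsection{Supports}
For $X$ in $\D(R)$, the \textbf{support} and the \textbf{big support} are
\[\supp(X):=\{\pp\colon k(\pp)\Lotimes X\neq0\}\qquad\text{and}\qquad
\Supp(X):=\{\pp\colon X_\pp\neq0\}.\]
The support of a subcategory is the union of the supports of its objects. A nonzero $k(\pp)$-vector
space has support $\{\pp\}$ and big support $\Z(\pp)$. A set of primes is
\textbf{specialisation-closed} if it contains $\Z(\pp)$ whenever it contains $\pp$. The next three
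facts are standard.

\begin{lemma}\label{lem:standard}
Let $\pp$ be a prime and let $B$ and $X$ be complexes.
\begin{enumerate}
\item We have $\Hom(B,X)_\pp\cong\Hom(B,X_\pp)$ if $B$ is compact, or if $B$ lies in $\Dfg$ and $X$ in
$\D^b(R)$.
\item If $B$ lies in $\Dfg$ and $B_\pp\neq0$, then $\Z(\pp)\subseteq\supp(B)$.
\item If $\Hom(k(\pp)[j],X_\pp)\neq0$ for some $j$, then $\pp$ lies in $\supp(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Resolve $B$ by finitely generated projectives. Each term of the $\Hom$-complex is then a finite sum
of modules $\Hom_R(P,X^m)$ with $P$ finitely generated projective, and these commute with localisation.

(2) For $\qq\supseteq\pp$, apply Nakayama's lemma to the top nonzero cohomology of $B_\qq$.

(3) An element $x$ of $\pp$ kills $k(\pp)$. So, for any complex $Y$, the group $\Hom(k(\pp)[j],Y)$ embeds
in $\Hom(k(\pp)[j],\mathsf{cone}(x\cdot1_Y))$. By iteration, $K\otimes_RX_\pp\neq0$ for the Koszul
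complex $K$ on generators of $\pp$. Since $K_\pp$ is a finite iterated extension of shifts of $k(\pp)$,
it follows that $k(\pp)\Lotimes X\neq0$.
\end{proof}

\subsection{Localising a $t$-structure}
An \textbf{sp-filtration} is a decreasing sequence $(\varphi(i))_{i\in\Zbb}$ of specialisation-closed
subsets of $\Spec(R)$.

\begin{thm}[{\cite[Theorem 3.11]{AJS}}]\label{thm:AJS}
The aisles of the compactly generated $t$-structures in $\D(R)$ are exactly the subcategories
\begin{equation}\label{eq:aisle}
\Ucal=\{X\in\D(R)\colon\Supp(H^i(X))\subseteq\varphi(i)\ \forall i\in\Zbb\},
\end{equation}
for $\varphi$ an sp-filtration.
\end{thm}

From now on, $\Tbb=(\Ucal,\Vcal)$ is a nondegenerate compactly generated $t$-structure, with heart
$\Hcal$ and sp-filtration $\varphi$.

\begin{lemma}\label{lem:localisation}
Let $\pp$ be a prime.
\begin{enumerate}
\item Localisation at $\pp$ commutes with $H^0_\Tbb$ and restricts to an exact functor $\Hcal\to\Hcal$.
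\item If $\pp\notin\varphi(i)$, then $M[-i]$ lies in $\Vcal$ for every $R_\pp$-module $M$.
\item For $X$ in $\Hcal$, the object $X_\pp$ is the direct limit in $\Hcal$ of a system of copies of $X$
whose transition maps are multiplications by elements of $R\setminus\pp$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Localisation is a triangle functor. It preserves $\Ucal$ by \eqref{eq:aisle}, and it preserves
$\Vcal=\Scal^\perp$ by Lemma \ref{lem:standard}(1).

(2) If $U$ lies in $\Ucal$, then $U_\pp$ has no cohomology in degrees $\geq i$. Hence
$\Hom(U,M[-i])\cong\Hom_{\D(R_\pp)}(U_\pp,M[-i])=0$.

(3) The module $R_\pp$ is the direct limit of such a system of copies of $R$. For $Y$ in $\Hcal$, the
complex $\mathbb R\!\Hom_R(X,Y)$ has no cohomology in negative degrees. Adjunction therefore gives,
naturally in $Y$,
\[\Hom(X_\pp,Y)\cong\Hom(R_\pp,\mathbb R\!\Hom_R(X,Y))\cong\Hom_R(R_\pp,\Hom(X,Y))
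\cong\varprojlim\Hom(X,Y).\qedhere\]
\end{proof}

\section{Hereditary torsion pairs via associated primes}

\subsection{Determination by support}
We first find the objects of $\Hcal$ which play the role of residue fields. By \eqref{eq:aisle} and Lemma
\ref{lem:localisation}(2), the complex $k(\pp)[-i]$ lies in $\Ucal$ if $\pp\in\varphi(i)$, and in $\Vcal$
otherwise. Both cases occur, by nondegeneracy. So there is a largest integer $d_\pp$ with
$\pp\in\varphi(d_\pp)$, and
\[\kappa_\pp:=k(\pp)[-d_\pp]\]
lies in $\Ucal\cap\Vcal[1]=\Hcal$. Every nonzero object of $\Hcal$ has an associated prime, in the
following sense.

\begin{prop}\label{prop:ass}
For every nonzero $X$ in $\Hcal$, there are a prime $\pp$ in $\supp(X)$ and a nonzero subobject $Y$ of
$X$ which embeds in a coproduct of copies of $\kappa_\pp$.
\end{prop}
\begin{proof}
Choose a nonzero subobject $Y$ of $X$ whose annihilator $\pp$ is maximal among the annihilators of
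nonzero subobjects. For $s\notin\pp$, the kernel of $s$ on $Y$ is killed by $\pp+Rs$, so it is zero. Thus
every $s\notin\pp$ acts on $Y$ as a monomorphism, and in particular $\pp$ is prime. As direct limits in
$\Hcal$ are exact, Lemma \ref{lem:localisation}(3) shows that $Y$ embeds in $Y_\pp$.

The modules $H^i(Y_\pp)$ are $k(\pp)$-vector spaces. For $i>d_\pp$ they vanish by \eqref{eq:aisle},
because $Y_\pp$ lies in $\Ucal$. Again by \eqref{eq:aisle}, the standard truncation
$\tau^{<d_\pp}Y_\pp$ lies in $\Ucal[1]$, so its natural map to $Y_\pp\in\Vcal[1]$ is zero. Hence
$H^i(Y_\pp)$ vanishes for $i<d_\pp$ too, and $Y_\pp$ is a nonzero coproduct of copies of $\kappa_\pp$.
Finally, $Y_\pp$ embeds in $X_\pp$, so $\pp$ lies in $\supp(X)$ by Lemma \ref{lem:standard}(3).
\end{proof}

\begin{thm}\label{thm:support}\
\begin{enumerate}
\item For every hereditary torsion class $\Tcal$ of $\Hcal$ we have
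\[\supp(\Tcal)=\{\pp\colon\kappa_\pp\in\Tcal\}\qquad\text{and}\qquad
\Tcal=\{X\in\Hcal\colon\supp(X)\subseteq\supp(\Tcal)\}.\]
\item If $W$ is specialisation-closed, then $\Tcal_W:=\{X\in\Hcal\colon\Supp(X)\subseteq W\}$ is a
hereditary torsion class of finite type, with support $W$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) If $\kappa_\pp$ lies in $\Tcal$, then $\pp$ lies in $\supp(\Tcal)$. Conversely, let $X$ be in $\Tcal$
and $\pp$ in $\supp(X)$. The complexes $M$ such that $H^n_\Tbb(M\Lotimes X)\in\Tcal$ for all $n$ form a
triangulated subcategory which is closed under coproducts and contains $R$. It is therefore all of
$\D(R)$. Now $k(\pp)\Lotimes X$ is a nonzero coproduct of shifts of $\kappa_\pp$, so taking $M=k(\pp)$
shows that $\kappa_\pp$ lies in $\Tcal$.

For the second equality, let $X$ be an object of $\Hcal$ with $\supp(X)\subseteq\supp(\Tcal)$, and put
$F:=X/t(X)$. The triangle $t(X)\to X\to F\to t(X)[1]$ gives $\supp(F)\subseteq\supp(\Tcal)$. If $F$ were
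nonzero, Proposition \ref{prop:ass} and the first equality would provide a nonzero subobject of $F$ in
$\Tcal$. So $F=0$ and $X$ lies in $\Tcal$.

(2) Localisations are exact on $\Hcal$ and preserve coproducts, so $\Tcal_W$ is a hereditary torsion
class. It contains $\kappa_\pp$ exactly when $\Z(\pp)\subseteq W$, so its support is $W$ by (1).

For a prime $\pp=(x_1,\dots,x_r)$ and $X$ in $\Hcal$, let $(0:_X\pp)$ be the kernel of
$(x_1,\dots,x_r)\colon X\to X^r$. This is the largest subobject of $X$ killed by $\pp$, and its formation
commutes with direct limits. It thus suffices to show that
\[t(X)=0\quad\Longleftrightarrow\quad(0:_X\pp)=0\ \text{ for all }\pp\in W.\]
If $\pp$ lies in $W$, then the big support of $(0:_X\pp)$ is contained in $\Z(\pp)\subseteq W$, and so
$(0:_X\pp)\subseteq t(X)$. Conversely, if $t(X)\neq0$, then Proposition \ref{prop:ass} gives a prime in
$\supp(t(X))\subseteq W$ which kills a nonzero subobject of $t(X)$.
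\end{proof}

\subsection{Torsion pairs of finite type}

\begin{thm}\label{thm:finite-type}
If $\Tbb$ is intermediate and restrictable, then $(\Tcal,\Fcal)\mapsto\supp(\Tcal)$ is a bijection from
the hereditary torsion pairs of finite type in $\Hcal$ to the specialisation-closed subsets of
$\Spec(R)$.
\end{thm}
\begin{proof}
By Theorem \ref{thm:support}, we only have to show that $\supp(\Tcal)$ is specialisation-closed when
$(\Tcal,\Fcal)$ is hereditary of finite type. Let $\pp$ be in $\supp(\Tcal)$, and put
\[B:=H^0_\Tbb\big((R/\pp)[-d_\pp]\big),\qquad F:=B/t(B).\]
Then $B$ lies in $\Dfg$ by restrictability, and $B_\pp\cong\kappa_\pp$ lies in $\Tcal$. Hence the quotient
$F_\pp$ of $B_\pp$ lies in $\Tcal$. It also lies in $\Fcal$, being a direct limit of copies of $F$. So
$F_\pp=0$. As $F$ is a bounded complex, Lemma \ref{lem:standard}(1) gives $\Hom(B,F)_\pp=0$, and some
$s\notin\pp$ kills the projection $B\to F$.

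The image $sB$ of $s\cdot1_B$ in $\Hcal$ is therefore contained in $t(B)$, and lies in $\Tcal$. It also
lies in $\Dfg$: kernels and cokernels in $\Hcal$ are $\Tbb$-cohomologies of cones, and $\Tbb$ is
restrictable. Since $(sB)_\pp\cong B_\pp\neq0$, Lemma \ref{lem:standard}(2) yields
$\Z(\pp)\subseteq\supp(sB)\subseteq\supp(\Tcal)$.
\end{proof}

\section{Derived equivalences via annihilators}

In this section $\Tbb$ is moreover intermediate, and we write $B_i:=H^0_\Tbb(R[-i])$ for $i$ in $\Zbb$.

\subsection{A criterion for derived equivalence}
Only the sufficiency in the next result is needed for the theorem of Pavon and Vit\'oria.

\begin{thm}\label{thm:criterion}
The $t$-structure $\Tbb$ induces a derived equivalence if and only if
\begin{equation}\label{eq:ann}
\Z(\Ann(B_i))\subseteq\varphi(i)\qquad\text{for all }i\in\Zbb.
\end{equation}
In that case $\Tbb$ is cotilting, and $\real^b_\Tbb$ is an equivalence as well.
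\end{thm}
\begin{proof}
Assume \eqref{eq:ann}, and let $E$ be an injective object of $\Hcal$. The functor
$\Hom_\Hcal(H^0_\Tbb(-),E)$ is cohomological and turns coproducts into products. By Theorem
\ref{thm:general}(2), there are a complex $C_E$ and a natural isomorphism
\begin{equation}\label{eq:brown}
\Hom(X,C_E)\cong\Hom_\Hcal(H^0_\Tbb(X),E)\qquad(X\in\D(R)).
\end{equation}
It is $R$-linear, by naturality with respect to the maps $r\cdot1_X$. Taking $X$ in $\Ucal[1]$ shows that
$C_E$ lies in $\Vcal[1]$. Taking $X=R[-i]$ shows that
\[H^i(C_E)\cong\Hom_\Hcal(B_i,E).\]
This module is killed by $\Ann(B_i)$, so its big support is contained in $\varphi(i)$. By
\eqref{eq:aisle}, $C_E$ lies in $\Ucal$, and therefore in $\Hcal$.

Now let $E$ be an injective cogenerator of $\Hcal$, and put $C:=C_E$. Every power $C^J$ lies in $\Hcal$,
because by \eqref{eq:brown} it is isomorphic to $C_{E^J}$, where $E^J$ is the product in $\Hcal$. Also by
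\eqref{eq:brown}, $\Hom(X,C[n])$ vanishes exactly when $H^{-n}_\Tbb(X)$ does. Since $\Tbb$ is
nondegenerate, it is cotilting, and Theorem \ref{thm:cotilting} applies.

Conversely, assume that $\real_\Tbb$ is an equivalence. Fix $i$ and embed $B_i$ in an injective object $E$
of $\Hcal$. Then $\Hom(X,E[n])\cong\Ext^n_\Hcal(X,E)=0$ for $X$ in $\Hcal$ and $n>0$. The $R$-linear map
\[H^0_\Tbb\colon\Hom(X,E)\longrightarrow\Hom_\Hcal(H^0_\Tbb(X),E)\]
is thus bijective when $X$ is a shift of an object of $\Hcal$. By the five lemma, it is bijective for all
$X$ in $\D^b(R)$. For $X=R[-i]$, the embedding $B_i\to E$ corresponds to an element of $H^i(E)$ whose
annihilator is $\Ann(B_i)$. As $E$ lies in $\Ucal$, we get
$\Z(\Ann(B_i))\subseteq\Supp(H^i(E))\subseteq\varphi(i)$.
\end{proof}

\begin{rmk}
The bounded equivalence does not require Theorem \ref{thm:cotilting}. Once $C_E$ is known to lie in
$\Hcal$, Yoneda's lemma gives $C_E\cong E$. Then \eqref{eq:brown} says that $\Hom(X,E[n])=0$ for $X$ in
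$\Hcal$, $E$ injective and $n>0$. By dimension shifting, the natural maps
$\Ext^n_\Hcal(X,Y)\to\Hom(X,Y[n])$ are bijective for all $X,Y$ in $\Hcal$. This is the condition of
\cite[\S3.1]{BBD} for $\real^b_\Tbb$ to be an equivalence.
\end{rmk}

\subsection{The restrictable case}

\begin{thm}\label{thm:restrictable}
If the intermediate compactly generated $t$-structure $\Tbb$ is restrictable, then $\real_\Tbb$ and
$\real^b_\Tbb$ are equivalences.
\end{thm}
\begin{proof}
We check \eqref{eq:ann}. Let $\pp\notin\varphi(i)$. By items (1) and (2) of Lemma \ref{lem:localisation},
we have $(B_i)_\pp\cong H^0_\Tbb(R_\pp[-i])=0$. Since $B_i$ lies in $\Dfg$, Lemma \ref{lem:standard}(1)
gives $\Hom(B_i,B_i)_\pp=0$. So some element outside $\pp$ kills the identity of $B_i$, that is,
$\pp\notin\Z(\Ann(B_i))$.
\end{proof}

The \textbf{HRS-tilt} at a torsion pair $(\Tcal,\Fcal)$ of $\Mod(R)$ is the $t$-structure with aisle
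$\{X\in\D^{\leq0}\colon H^0(X)\in\Tcal\}$. Its coaisle consists of the complexes with no cohomology in
negative degrees and with $H^0$ in $\Fcal$ (\cite{HRS}).

\begin{cor}\label{cor:HRS}
Theorems \ref{thm:finite-type} and \ref{thm:restrictable} apply to the HRS-tilt at any hereditary torsion
pair of $\Mod(R)$.
\end{cor}
\begin{proof}
By \cite{G}, the torsion class consists of the modules with big support in some specialisation-closed set
$W$. The aisle is then \eqref{eq:aisle}, with $\varphi(i)$ equal to $\Spec(R)$, $W$ and $\emptyset$ for
$i<0$, $i=0$ and $i>0$, respectively. So the tilt is intermediate and compactly generated. By the long
exact sequence, the cohomology modules of the two truncations of a complex $X$ are submodules or
quotients of those of $X$. Hence the tilt is restrictable.
\end{proof}

We close with an instance of \cite[Example 6.19]{PaV}, where no derived equivalence is induced, to show
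how \eqref{eq:ann} can fail.

\begin{ex}
Let $R=\Zbb$. Let $\varphi(i)$ be $\Spec(\Zbb)$ for $i\leq-2$, the set of maximal ideals for $i=-1,0$,
and empty for $i>0$. The heart contains $\Qbb/\Zbb$ and $\kappa_{(0)}=\Qbb[2]$, so the triangle
\[\Qbb/\Zbb\longrightarrow\Zbb[1]\longrightarrow\Qbb[1]\longrightarrow(\Qbb/\Zbb)[1]\]
shows that $B_{-1}\cong\Qbb/\Zbb$. The big support of this group is $\varphi(-1)$, but its annihilator is
zero. Thus \eqref{eq:ann} fails for $i=-1$.
\end{ex}

\end{document}
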